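\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\op}{\operatorname}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Geometric interpretations of conformal blocks and the dual graph of a stable curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
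Using automorphisms of torsion free sheaves, we decide when an algebra of type A conformal blocks at a stable pointed curve is the section ring of an ample line bundle. This holds for all nonzero bundles of conformal blocks exactly when the curve is irreducible. Thus a conjecture of Belkale, Gibney and Kazanova is true for irreducible nodal curves and false at every singular curve with rational tails. For an individual bundle we give a necessary and sufficient numerical condition on the dual graph.
\end{abstract}

\maketitle

\section{Introduction}

Given $r\ge 2$, a level $\ell\ge1$, and an $n$-tuple $\vec\lambda$ of dominant weights for $\sL_r$ of level at most $\ell$, there is a vector bundle of conformal blocks $\V=\V(\sL_r,\vec\lambda,\ell)$ on $\Mb_{g,n}$ \cite{TUY}. Its multiples are the bundles $\V[m]=\V(\sL_r,m\vec\lambda,m\ell)$. One says that $\V$ has a \emph{geometric interpretation} at $x\in\Mb_{g,n}$ if there are a projective scheme $\mathcal X_x$, an ample line bundle $\LL_x$ on it, and an isomorphism of graded algebras
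\begin{equation}\label{isom}
\bigoplus_{m\ge0}\V[m]|_x^*\cong\bigoplus_{m\ge0}H^0(\mathcal X_x,\LL_x^{\otimes m}).
\end{equation}
When $\V\neq0$ and the curve is smooth, one can take for $\mathcal X_x$ a moduli space of semistable parabolic bundles \cite{BL,Fa2,KNR,Pa}.

Belkale, Gibney and Kazanova showed that \eqref{isom} can fail on the boundary \cite[Theorem 1.1]{BGK}. Their examples are level one bundles for $\sL_2$ in genus $2$, detected by first Chern classes. They asked for which $\V$ and $x$ an interpretation exists \cite[Question 2.6]{BGK}. They also conjectured that one always exists on the locus $\mathcal M^{rt}_{g,n}$ of curves with rational tails, and on the interior $\Delta^0_{irr}$ of the divisor of irreducible nodal curves \cite[Conjecture 1.3]{BGK}.

We settle both the conjecture and the question.

\begin{theorem}\label{MainI}
Let $x=(C;p_1,\dots,p_n)$ be a stable $n$-pointed curve.
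\begin{enumerate}
\item If $C$ is irreducible, then every nonzero bundle of conformal blocks of type A has a geometric interpretation at $x$.
\item If $C$ is reducible, then for every $r\ge6$ there is a nonzero bundle $\V(\sL_r,\vec\lambda,\ell)$ with $\ell\le3$ which has no geometric interpretation at $x$.
\end{enumerate}
The bound $6$ in {\rm(2)} cannot be lowered.
\end{theorem}

So the conjecture holds on $\Delta^0_{irr}$, and more generally for irreducible curves with any number of nodes. It fails at every point of $\mathcal M^{rt}_{g,n}\setminus\mathcal M_{g,n}$, in particular at every boundary point of $\Mb_{0,n}$.

Theorem \ref{MainI} is deduced from a criterion for a single bundle. A \emph{splitting} of $\V$ at $x$ is a list of ranks, degrees and weights on the dual graph of $x$. It records the numerical type of a direct sum decomposition of a semistable sheaf. Each splitting has a \emph{denominator}, which is the least integer that makes a certain system of linear equations solvable over $\ZZ$ (Definition \ref{Split}).

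\begin{theorem}\label{MainII}
Let $\V\ne0$ be of type A and let $N\ge1$. Then $\V[N]$ has a geometric interpretation at $x$ if and only if $N$ is divisible by the denominator of every splitting of $\V$ at $x$. This condition depends on $x$ only through its dual graph, and can be checked by a finite computation.
\end{theorem}

For $\sL_2$, where the weights are integers $0\le\lambda_j\le\ell$, the criterion takes the following form.

\begin{theorem}\label{MainIII}
Let $\V=\V(\sL_2,\vec\lambda,\ell)\neq0$. Then $\V[2]$ has a geometric interpretation at every point. The bundle $\V$ has none at $x$ if and only if $C$ is the union of two connected subcurves $Y$ and $Y'$, meeting in $k$ points, such that:
\begin{enumerate}
\item $k\ell+\sum_{p_j\in Y}\lambda_j$ is odd; and
\item for each $Z\in\{Y,Y'\}$ of arithmetic genus $0$, there are matrices in $\op{SU}(2)$ with eigenvalues $\exp(\pm\pi\sqrt{-1}\,\lambda_j/\ell)$, one for each $p_j\in Z$, whose product is $(-1)^k$.
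\end{enumerate}
\end{theorem}

Theorems \ref{MainII} and \ref{MainI}(1) are proved in Section \ref{Formula}, the rest of Theorem \ref{MainI} in Section \ref{Fail}, and Theorem \ref{MainIII} in Section \ref{Two}. Section \ref{Examples} gives examples. For instance, on two smooth curves meeting in one point, $\V(\sL_r,\ell)$ has a geometric interpretation exactly when $\op{lcm}(1,\dots,r)$ divides $\ell$.

\subsection{History}
The left side of \eqref{isom} was studied as an algebra by Faltings and Manon \cite{Fa2,Ma}. In type A, Belkale and Gibney proved that it is finitely generated for $n=0$ \cite{BG}, and Moon and Yoo did so for all $n$ \cite{MY}. Other classical types are treated in \cite{Wi,ZZ}. Finite generation gives a geometric interpretation of $\V[N]$ for some $N$, without saying which $N$ work.

The closest earlier result is \cite[Theorem 1.4]{BG}, which concerns $n=0$. It allows every even level for $r=2$, and every level when the curve has only nonseparating nodes. The latter hypothesis has to be understood as irreducibility (see Example \ref{Three}), and the statement is then the case $n=0$ of Theorem \ref{MainI}(1). Sufficient conditions for some bundles of $\Delta$-invariant zero are given in \cite{BGK}.

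Our proof draws on several earlier ideas.
\begin{enumerate}
\item Generalized parabolic bundles are due to Bhosle \cite{Bh}. Narasimhan--Ramadas and Sun used them to factorize theta functions \cite{NR,Su1}; see \cite{Su2} for the case of fixed determinant.
\item Comparing conformal blocks with theta functions of torsion free sheaves, for all polarizations at once, is the method of \cite{BG}.
\item Our semistable reduction is a variant of Langton's \cite{La}. As in \cite{Fa1}, it is controlled by the order of vanishing of a theta function.
\item The passage from automorphisms to sections is the argument behind Kempf's descent lemma \cite{DN}.
\end{enumerate}

\begin{remark}
For $3\le r\le5$, Theorem \ref{MainII} decides each bundle separately, but we do not list the reducible curves at which all $\sL_r$ bundles have geometric interpretations.
\end{remark}

\section{Notation and basic definitions}

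We work over $\CC$, and fix $x=(C;p_1,\dots,p_n)$ and $\V$. Let $\nu:\widetilde C\to C$ be the normalization and $C_v$, $v\in S$, its connected components. The points over a node $q$ are $q^+$ and $q^-$. Each weight $\lambda_j$ is written as a sequence of integers $\ell\ge\lambda_{j,1}\ge\dots\ge\lambda_{j,r}\ge0$, and $|\vec\lambda|$ is the sum of all entries. If $\V\ne0$, then $r$ divides $|\vec\lambda|$.

\subsection{The algebra of conformal blocks and its index}
Write $A=\bigoplus_m A_m$ for the left side of \eqref{isom}. Let $\op{Parbun}(x)$ be the smooth connected stack of $\op{SL}_r$-bundles on $C$ with full flags at the $p_j$. On it, let $\LL$ be the product of $(\det R\Gamma)^{-\ell}$ with the Borel--Weil line bundles of the $\lambda_j$. We use three known facts.

\begin{theorem}\label{Known}\
\begin{enumerate}
\item {\rm(\cite[Theorem 1.7]{BF}, \cite[Theorem 1.3]{BG})} There is an isomorphism of graded algebras $A\cong\bigoplus_m H^0(\op{Parbun}(x),\LL^m)$. In particular $A$ is a normal domain.
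\item {\rm(\cite{TUY})} $\V|_x$ is isomorphic to the direct sum of the spaces of conformal blocks of $\widetilde C$ obtained by placing dual weights of level at most $\ell$ at $q^+$ and $q^-$, for all nodes $q$, in all possible ways.
\item {\rm(\cite[Theorem 1.1]{MY})} The algebra of all $\sL_r$ conformal blocks at $x$ is finitely generated. Hence so is $A$, which is its ring of invariants under a diagonalizable group.
\end{enumerate}
\end{theorem}

\begin{definition}
Suppose $A\ne\CC$. For a closed point $\xi\in\op{Proj}A$, let $d(\xi)$ be the greatest common divisor of the degrees of the homogeneous elements not vanishing at $\xi$. The \textbf{index} $\iota_x(\V)$ is the least common multiple of the $d(\xi)$. It is finite by Theorem \ref{Known}(3).
\end{definition}

\begin{lemma}\label{Index}
$\V[N]$ has a geometric interpretation at $x$ if and only if $\iota_x(\V)$ divides $N$.
\end{lemma}

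\begin{proof}
Passing to $\V[N]$ replaces $d(\xi)$ by $d(\xi)/\gcd(d(\xi),N)$, so we may take $N=1$. If \eqref{isom} holds, then $\mathcal X_x=\op{Proj}A$ and all large powers of $\LL_x$ are globally generated. So every $d(\xi)$ is $1$.

Conversely, if every $d(\xi)$ is $1$, then $\op{Proj}A$ is covered by open sets $\{f\neq0\}$ for which $A_f$ has a unit of degree one. Hence $\OO(1)$ is an ample line bundle and $\OO(m)=\OO(1)^{\otimes m}$. Its section ring is integral over $A$ and lies in the fraction field of $A$, so it equals $A$.
\end{proof}

\subsection{Splittings}\label{Types}
Consider a smooth connected curve of genus $h$ with finitely many chosen points. A \emph{parabolic bundle} of rank $s$ has at each chosen point a full flag and rational weights $\ell\ge\mu_1\ge\dots\ge\mu_s\ge0$, where $\mu_1$ belongs to the line in the flag. We put
\[\op{pdeg}=\ell\cdot\deg+(\text{sum of all weights}),\]
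and define slope and semistability using $\op{pdeg}$. The rank, degree and weights form the \emph{type} of the bundle. A type is \emph{admissible} if it is the type of a semistable bundle, or has rank zero.

Put $\mathbf e(t)=\exp(2\pi\sqrt{-1}\,t)$. By the Mehta--Seshadri theorem \cite{MS,AW,Be1}, a type of rank $s$ and slope $a$ is admissible if and only if there are unitary $s\times s$ matrices with
\begin{equation}\label{unitary}
\prod_{j=1}^h[P_j,Q_j]\prod_z M_z=\mathbf e(a/\ell),
\end{equation}
where the eigenvalues of $M_z$ are the $\mathbf e(\mu/\ell)$ for the weights $\mu$ at $z$. (A weight $\ell$ is first changed to $0$ by an elementary modification.) For $h\ge1$ every type is admissible, because every element of $\op{SU}(s)$ is a commutator. For $h=0$, admissibility is given by an explicit finite list of rational linear inequalities in the weights \cite{AW,Be1}.

\begin{definition}\label{Split}
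A \textbf{splitting} of $\V$ at $x$ consists of a finite set $I$ and, for $i\in I$ and $v\in S$, an admissible type $\tau^i_v$ of rank $r^i_v\ge0$ on $C_v$, with weights at those points $p_j$ and $q^\pm$ which lie on $C_v$. The vectors $\br^i=(r^i_v)_{v\in S}$ are assumed nonzero. Write $\mu^i_{q^\pm}$ for the multiset of weights with index $i$ at $q^\pm$, and $\mu_{q^\pm}$ for the union over $i$. We require:
\begin{enumerate}
\item[(S1)] For each $v$, the ranks of the $\tau_v^i$ add up to $r$, their degrees add up to $0$, and those of positive rank have a common slope $a_v$. Their weights at $p_j$ together make up $\lambda_j$.
\item[(S2)] Each node $q$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\mu^i_{q^-}=\ell-\mu^i_{q^+}$ for all $i$;
\item[(b)] $\mu_{q^-}=\ell-\mu_{q^+}$, this multiset contains both $0$ and $\ell$, and the equalities in (a) hold after all entries $0$ and $\ell$ are discarded.
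\end{enumerate}
\end{enumerate}
Put $a=(a_v)\in\QQ^S$. The \textbf{denominator} of the splitting is the least $N\ge1$ for which some $b\in\ZZ^S$ satisfies $b\cdot\br^i=N\,a\cdot\br^i$ for all $i\in I$.
\end{definition}

Adding up parabolic degrees and using (S2), we find
\begin{equation}\label{sums}
a\cdot\br^i\in\ZZ,\qquad \sum_v a_v=\frac{|\vec\lambda|}{r}+\ell\cdot\#\{\text{nodes}\}.
\end{equation}
So the denominator is the order of $(a\cdot\br^i)_{i\in I}$ in the group
\begin{equation}\label{group}
\ZZ^I/\langle (r^i_v)_{i\in I}: v\in S\rangle.
\end{equation}

\begin{remark}\label{Finite}
The denominator is determined by the ranks, the degrees, the distribution of the entries of the $\lambda_j$, and the numbers of weights $0$ and $\ell$ in each $\mu^i_{q^\pm}$. There are finitely many such data, since weights and slopes are bounded. Whether given data come from a splitting is a finite system of linear equations and inequalities in the remaining weights. This system depends only on the dual graph, with its genera and markings.
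\end{remark}

\subsection{Generalized parabolic bundles}
A \emph{generalized parabolic bundle} $y$ consists of a vector bundle $E$ on $\widetilde C$, full flags with integer weights in $[0,\ell]$ at the $p_j$, and a subspace $W_q\subset E_{q^+}\oplus E_{q^-}$ for each node $q$. Its rank is a vector $\rk y\in\ZZ^S$.

For $1\le c\le\ell$, let $F_c\subset\nu_*E$ be the sheaf of sections whose values at $(q^+,q^-)$ lie in $W_q$, and whose value at $p_j$ lies in the step of the flag carrying the weights $\ge c$. Write $F(y)$ for the chain $F_1\supset\dots\supset F_\ell$, and $\chi(y)=\sum_c\chi(F_c)$. By Riemann--Roch,
\begin{equation}\label{RR}
\chi(y)=\ell\deg E+(\text{sum of the weights})+\ell\sum_q\dim W_q+\kappa\cdot\rk y,
\end{equation}
where $\kappa\in\ZZ^S$ depends only on $x$ and $\ell$.

Let $\widehat\Y$ be the stack of those $y$ for which $E$ is an $\op{SL}_r$-bundle, the weights are $\vec\lambda$, and $\dim W_q=r$. Let $\Y\subset\widehat\Y$ be the closed substack where, for every $q$, the volume forms of $E_{q^+}$ and $E_{q^-}$ have the same pullback to $W_q$. At a point of $\Y$, either $W_q$ is the graph of a volume preserving isomorphism, or it meets both $E_{q^+}$ and $E_{q^-}$ nontrivially. The open substack where all $W_q$ are graphs is $\op{Parbun}(x)$. The line bundle $\LL$ extends to $\widehat\Y$ as
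\[\LL=\bigotimes_{c=1}^\ell\det R\Gamma(F_c)^{-1}=\widetilde\LL\otimes\bigotimes_q(\det W_q)^{-\ell},\]
where $\widetilde\LL$ is the analogous line bundle for $(\widetilde C;p_1,\dots,p_n)$.

\begin{lemma}\label{Grass}
Let $U_\pm$ be vector spaces and $M\ge1$. In terms of Schur functors,
\[H^0(\op{Gr}(w,U_+\oplus U_-),\OO(M))=\bigoplus \mathbb S_{\mu_+}U_+^*\otimes \mathbb S_{\mu_-}U_-^*.\]
The sum is over partitions $\mu_\pm$ with $\dim U_\pm$ parts in $[0,M]$ such that $|\mu_+|+|\mu_-|=wM$, and $\mu_-=M-\mu_+$ after the parts $0$ and $M$ are discarded. Moreover:
\begin{enumerate}
\item If $w=\dim U_+=\dim U_-$, these conditions say that $\mu_-=M-\mu_+$.
\item Choose bases of $U_\pm$, weighted by the parts of $\mu_\pm$. Let $\pi_c$ be the Pl\"ucker coordinate given by the basis vectors of $U_+$ of weight $\ge c$ and those of $U_-$ of weight $>M-c$. Then $\Pi=\pi_1\cdots\pi_M$ is an extremal weight vector of the summand $(\mu_+,\mu_-)$.
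\item If some element of this summand is nonzero at $W$, and $W\cap U_+\ne0$, then $M$ is a part of $\mu_+$. The same holds with $-$ in place of $+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of sections is $\mathbb S_{(M^w)}(U_+^*\oplus U_-^*)$. The Littlewood--Richardson coefficients of a rectangle are $1$ for complementary partitions and $0$ otherwise, which gives the decomposition. Counting the parts $0$ and $M$ gives (1). The product $\Pi$ is an eigenvector for a Borel subgroup of $\op{GL}(U_+)\times\op{GL}(U_-)$, of the required weight, which gives (2).

The translates of $\Pi$ span the summand. If $M$ is not a part of $\mu_+$, then all translates of $\pi_M$ lie in $\bigwedge^wU_-^*$, and so vanish at any $W$ meeting $U_+$. For the other sign use $\pi_1$.
\end{proof}

\begin{proposition}\label{Extend}
The restriction $H^0(\Y,\LL^m)\to A_m$ is bijective, and the restriction $H^0(\widehat\Y,\LL^m)\to H^0(\Y,\LL^m)$ is surjective.
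\end{proposition}

\begin{proof}
Over the stack of parabolic $\op{SL}_r$-bundles on $\widetilde C$, the fiber of $\Y$ is a product of hyperplane sections $\overline G\subset\op{Gr}(r,2r)$. As $\OO(1)$ generates the Picard group of the Grassmannian, $\overline G$ is integral. It contains $\op{SL}_r$ as an open set, so the first map is injective.

Put $M=m\ell$. By Lemma \ref{Grass}(1), the $\op{SL}_r\times\op{SL}_r$-module $H^0(\op{Gr}(r,2r),\OO(M))$ consists of $M-t+1$ copies of $V_\mu^*\otimes V_\mu$ for each dominant weight $\mu$ of level $t\le M$. Its quotient by $H^0(\op{Gr}(r,2r),\OO(M-1))$ is $H^0(\overline G,\OO(M))$, which therefore contains each of them once. The quotient map splits equivariantly, so the second map is surjective. By Borel--Weil and Theorem \ref{Known}(1),(2), the spaces $H^0(\Y,\LL^m)$ and $A_m$ have the same dimension.
\end{proof}

Let $\Y^{ss}\subset\Y$ be the locus where some homogeneous element of $A$ of positive degree is nonzero. It maps to $\op{Proj}A$.

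\section{A formula for the index}\label{Formula}

By Lemma \ref{Index} and Remark \ref{Finite}, Theorem \ref{MainII} follows from the next statement.

\begin{theorem}\label{MainFormula}
$\V$ has a splitting at $x$ if and only if $A\ne\CC$. In that case $\iota_x(\V)$ is the least common multiple of the denominators of the splittings.
\end{theorem}

This also gives Theorem \ref{MainI}(1). Indeed, if $C$ is irreducible and $\V\ne0$, then $a$ is a single number, which is an integer by \eqref{sums}. So every denominator is $1$.

\subsection{Outline of proof}
There are three steps.
\begin{enumerate}
\item In Sections \ref{ThetaSec} and \ref{RedSec}, we show that every point $\xi$ of $\op{Proj}A$ comes from a sheaf which is semistable for some polarization of $C$.
\item In Section \ref{AutSec}, we bound $d(\xi)$ using an automorphism of a point of $\Y^{ss}$.
\item In Section \ref{WeightSec}, we match direct sum decompositions of points of $\Y^{ss}$ with splittings.
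\end{enumerate}

\subsection{Theta functions}\label{ThetaSec}
Fix a reduced divisor $D$ of smooth points of $C$ which contains the $p_j$, and such that $\OO(D)\cong B^\ell$ for a line bundle $B$. A \emph{parabolic sheaf} $F$ is a chain $F_1\supset\dots\supset F_\ell\supset F_1(-D)$ of torsion free sheaves on $C$. It has a rank $\rk F\in\ZZ^S$, and we put $\chi(F)=\sum_c\chi(F_c)$.

For $b\in\QQ^S$, we call $F$ \emph{$b$-semistable} if $\chi(F)=b\cdot\rk F$, and $\chi(G)\le b\cdot\rk G$ for every parabolic subsheaf $G$. It suffices to test saturated $G$. A direct sum of $b$-semistable sheaves is $b$-semistable.

\begin{proposition}\label{Theta}
Let $y\in\Y(\CC)$, and suppose that $F(y)$ is $b$-semistable for some $b$.
\begin{enumerate}
\item There is $\theta\in A_m$, $m>0$, with $\theta(y)\ne0$.
\item The section $\theta$ comes from the stack of parabolic sheaves of the same rank and $\chi$ as $F(y)$, equipped with a trivialization of the determinant at a fixed general point of each component. The locus $\theta\ne0$ in that stack is $[U/H]$, with $U$ affine of finite type and $H$ a general linear group.
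\end{enumerate}
\end{proposition}

\begin{proof}
We remove the parabolic structure by the usual covering construction (cf.\ \cite{Bi}). Let $C'\to C$ be the cyclic cover defined by $B^\ell\cong\OO(D)$, and let $T$ be a line bundle on $C$. The rule
\[F\mapsto F'=\bigoplus_{c=1}^\ell F_c\otimes B^c\otimes T\]
identifies parabolic sheaves with torsion free sheaves on $C'$ which are equivariant for the covering group. We have $\chi(F')=\chi(F)+\beta\cdot\rk F$ for a fixed $\beta\in\ZZ^S$. Choose $T$ so that $b+\beta$ has positive entries. Choose a very ample $\OO_{C'}(1)$, pulled back from a line bundle on $C$ of multidegree proportional to $b+\beta$. Then $F(y)'$ satisfies the slope inequality for invariant subsheaves. It is therefore semistable, by uniqueness of the Harder--Narasimhan filtration. Let $P$ be its Hilbert polynomial.

We use two results on semistable sheaves with Hilbert polynomial $P$. First, their stack is $[Q/H]$, and there is a good quotient $Q\to Z$ with $Z$ projective \cite[Theorem 1.21]{Si}. Second, there are large integers $n_0<n_1$, and $u_0,u_1$ with $u_0P(n_0)=u_1P(n_1)$, with the following property \cite[\S\S7.1--7.3]{ACK}. As $\delta$ runs over the maps
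\[\delta:\OO(-n_1)^{u_1}\to\OO(-n_0)^{u_0},\]
the functions $\theta_\delta(F')=\det\op{Hom}(\delta,F')$ are sections of a line bundle on $Z$, and they embed $Z$ in projective space. In particular each set $\{\theta_\delta\ne0\}\subset Q$ is affine.

Since $u_0>u_1$ and $C'$ is a curve, a general $\delta$ is injective on all fibers, and it satisfies $\theta_\delta(F(y)')\neq0$. Let $G$ be its cokernel, a vector bundle. For any flat family of sheaves $F'$ with Hilbert polynomial $P$, the determinant of $R\Gamma(F'\otimes G^*)$ is a section $\theta$ of
\[\det R\Gamma(F'(n_0))^{-u_0}\otimes\det R\Gamma(F'(n_1))^{u_1},\]
equal to $\theta_\delta$ on the semistable locus. If $\theta(F')\ne0$, then $\chi(F''\otimes G^*)\le0$ for all $F''\subset F'$, so $F'$ is semistable.

Twisting $F_c$ by a line bundle on $C$ changes $\det R\Gamma(F_c)$ by determinants of fibers at general points, and these are trivial on $\Y$. So $\theta$ gives a section of $\LL^{u_0-u_1}$ on $\Y$, which proves (1).

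Prescribing the rank on each component is an open and closed condition. Equivariant structures on a flat family are parametrized by a scheme affine over the base, and so are trivializations of a line bundle. This proves (2).
\end{proof}

\subsection{Semistable reduction}\label{RedSec}
Let $R=\CC[[t]]$, $K=\CC((t))$, and let $y_K\in\Y(K)$ have underlying bundle $E_K$. Let $\OO_v$ be the local ring of $C_v\times\op{Spec}R$ at the generic point of the closed fiber. A \emph{lattice} $\Lambda$ is a collection of $\OO_v$-lattices in the generic fibers of $E_K$.

The sections of $E_K$ lying in $\Lambda$ form a vector bundle on $\widetilde C\times\op{Spec}R$ \cite{La}. The flags and the $W_q$ extend uniquely, giving a family $y(\Lambda)$. Its parabolic sheaf $F(\Lambda)$ is flat over $R$, and consists of the sections of $F(y_K)$ lying in $\Lambda$. Conversely, a flat extension of $F(y_K)$ with torsion free closed fiber is $F(\Lambda)$ for the lattice formed by its stalks.

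If $t\Lambda\subset\Lambda'\subset\Lambda$, then $F(\Lambda)/F(\Lambda')$ is a parabolic sheaf on $C$. Its saturated subsheaves correspond to the lattices between $\Lambda'$ and $\Lambda$. Fix a lattice $\Lambda^0$ on which the volume form is a unit. By additivity there are functions $\rho(\Lambda)\in\ZZ^S$ and $h(\Lambda)\in\ZZ$, vanishing at $\Lambda^0$, such that for all pairs as above
\[\rho(\Lambda')-\rho(\Lambda)=\rk\big(F(\Lambda)/F(\Lambda')\big),\qquad h(\Lambda')-h(\Lambda)=\chi\big(F(\Lambda)/F(\Lambda')\big).\]
If $\rho(\Lambda)=0$, then $y(\Lambda)\in\Y(R)$. Comparing determinants of cohomology, we then have for $f\in A_m$
\begin{equation}\label{order}
0\le\op{ord}_tf(y(\Lambda))=\op{ord}_tf(y(\Lambda^0))+m\,h(\Lambda).
\end{equation}
For any two lattices, $F(\Lambda\cap\Lambda')=F(\Lambda)\cap F(\Lambda')$, while $F(\Lambda)+F(\Lambda')$ has finite colength in $F(\Lambda+\Lambda')$. Hence
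\begin{equation}\label{submod}
h(\Lambda\cap\Lambda')+h(\Lambda+\Lambda')\le h(\Lambda)+h(\Lambda'),
\end{equation}
and the same relation holds with equality for $\rho$.

\begin{proposition}\label{Reduction}
Every closed point $\xi\in\op{Proj}A$ is the image of some $y\in\Y^{ss}(\CC)$ such that $F(y)$ is $b$-semistable for some $b$.
\end{proposition}

\begin{proof}
The map $\Y^{ss}\to\op{Proj}A$ is dominant, so there is $y_K\in\Y^{ss}(K)$ whose image specializes to $\xi$. It suffices to extend $y_K$, after a finite extension of $K$, with $b$-semistable closed fiber. That fiber lies in $\Y^{ss}$ by Proposition \ref{Theta}, and maps to $\xi$ because $\op{Proj}A$ is separated.

Put $\br=(r,\dots,r)$ and $\chi=\chi(y_K)$. For a lattice $\Omega$, let $\varphi(\Omega)$ be the minimum of
\[\sum c_\Lambda h(\Lambda)-\sigma\chi\qquad\text{subject to}\qquad c_\Lambda\ge0,\quad\sum c_\Lambda=1,\quad\sum c_\Lambda\rho(\Lambda)=\sigma\br.\]
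Here $\Lambda$ runs over the lattices with $t\Omega\subset\Lambda\subset\Omega$, the sums are finite, and $c_\Lambda,\sigma\in\QQ$. On these lattices $\rho$ takes finitely many values and $h$ is bounded below. So this reduces to a finite linear program.

We consider only those $\Omega$ for which the constraints can be met; $\Lambda^0$ is one. The entries of $\rho(\Lambda)-\rho(\Omega)$ lie in $[0,r]$. By Cramer's rule, the denominator of $\varphi(\Omega)$ is bounded independently of $\Omega$.

Take an optimal solution, and $N$ such that $N\sigma$ and the $Nc_\Lambda$ are integers. Regard the solution as a list of $N$ lattices. By \eqref{submod}, replacing two incomparable members by their sum and intersection keeps it optimal. This increases the sum of the squares of the lengths of the $\Omega/\Lambda$, so after finitely many steps the list is a chain $\Lambda_0\subset\dots\subset\Lambda_{N-1}$. Put $\Lambda_{-1}=t\Lambda_{N-1}\subset\Lambda_0$. Over $\CC[[s]]$, where $s^N=t$, consider the lattice
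\[\Lambda'=s^{-N\sigma}\bigoplus_{j=0}^{N-1}s^j\Lambda_j.\]
Relative to the pullback of $\Lambda^0$, it has $\rho(\Lambda')=0$ and $h(\Lambda')=N\varphi(\Omega)$. The closed fiber of $F(\Lambda')$ is
\begin{equation}\label{fiber}
\bigoplus_{j=0}^{N-1}F(\Lambda_j)/F(\Lambda_{j-1}).
\end{equation}
Applying \eqref{order} over $\CC[[s]]$ to an $f$ with $f(y_K)\ne0$ shows that $\varphi$ is bounded below. Hence $\varphi$ attains its minimum.

Let $\Omega$ be a minimizer, with a chain as above. The chain also meets the constraints for $\Lambda_{N-1}$, so we may assume $\Omega=\Lambda_{N-1}$. Linear programming duality gives $b\in\QQ^S$ with $b\cdot\br=\chi$ and
\[h(\Lambda)-b\cdot\rho(\Lambda)\ge\varphi(\Omega)\qquad\text{for } t\Omega\subset\Lambda\subset\Omega,\]
with equality for $\Lambda_0,\dots,\Lambda_{N-1}$. Since $b\cdot\br=\chi$, equality holds also for $\Lambda_{-1}=t\Omega$. For $\Lambda_{j-1}\subset\Lambda\subset\Lambda_j$ and $G=F(\Lambda)/F(\Lambda_{j-1})$, we get $\chi(G)\le b\cdot\rk G$, with equality when $\Lambda=\Lambda_j$. So every summand of \eqref{fiber} is $b$-semistable.
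\end{proof}

\subsection{Automorphisms}\label{AutSec}

\begin{proposition}\label{Aut}
For every closed point $\xi\in\op{Proj}A$, there are $y\in\Y^{ss}(\CC)$ and a semisimple automorphism $\gamma$ of $y$ which acts on the fiber $\LL_y$ by a root of unity of order divisible by $d(\xi)$.
\end{proposition}

\begin{proof}
Take $y'$ over $\xi$ as in Proposition \ref{Reduction}, and take $\theta\in A_m$ and $[U/H]$ as in Proposition \ref{Theta}. The formula $\bigotimes_c\det R\Gamma(F_c)^{-1}$ defines $\LL$ on $[U/H]$ as well. Let $u'\in U$ represent $y'$. Under some one-parameter subgroup of $H$, the point $u'$ has a limit $u$ with closed orbit \cite[Theorem 1.4]{Ke}. This gives a flat extension of the constant family $F(y')_K$ over which the trivializations extend, hence a lattice with $\rho=0$. So the parabolic sheaf $F$ of $u$ is $F(y'')$ for some $y''\in\Y(\CC)$.

The stabilizer of $u$ is the group of automorphisms of $F$ with determinant $1$ on every component. It acts on $\LL_u$ by a character, which has finite order $N$ because $\theta(u)\ne0$. Choose a semisimple element $\gamma$ of the stabilizer whose image has order $N$.

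We claim that $d(\xi)$ divides $N$. The bundle $\LL^N$ has a nowhere zero invariant section on the orbit of $u$. As $U$ is affine and $H$ is reductive, this extends to an invariant section $\psi$ on $U$, and $\psi(u')\ne0$. Pull $\psi$ back to $\{\theta\ne0\}\subset\Y$. The stack of $\op{SL}_r$-bundles on $\widetilde C$ is smooth, and has a quasi-compact open substack with complement of codimension at least two. For large $j$, the section $\psi\theta^j$ is regular over this substack. It is then regular on $\Y$, since the direct images of the powers of $\LL$ are vector bundles. So $d(\xi)$ divides both $m$ and $N+jm$, proving the claim.

It remains to alter $y''$ near the points $p_j$ and $q^\pm$, keeping $F$ and $\det E$ fixed, so that $\gamma$ acts on it.

At $p_j$, the bundle with its flag amounts to a maximal periodic chain of local lattices containing the $F_c$. In this chain, $E$ is the member with the prescribed determinant. Since $\gamma$ preserves the $F_c$, we can replace the chain by a $\gamma$-stable one.

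At a node where $W_q$ is a graph, $E=\nu^*F$ locally and no change is needed. At any other node, let $k_\pm=\dim(W_q\cap E_{q^\pm})>0$. The completed stalk of $F$ is the sum of $r-k_+-k_-$ free modules of rank one and $k_++k_-$ copies of each of the two branch rings $\OO_\pm$. Choose such a decomposition compatible with the eigensheaves of $\gamma$. Define the new $E$ from $\nu^*F/\text{torsion}$ by allowing a simple pole in $k_\mp$ of the summands $\OO_\pm$. Let the new $W_q$ be the image of $F$ in $E_{q^+}\oplus E_{q^-}$. It has dimension $r$ and meets $E_{q^\pm}$ in dimension $k_\pm$.

The result is a point $y\in\Y(\CC)$ on which $\gamma$ acts, with $F(y)=F$. In particular $\theta(y)\ne0$.
\end{proof}

\subsection{Weights at the nodes}\label{WeightSec}
A \emph{decomposed point} is a point $y\in\Y^{ss}(\CC)$ written as a direct sum $\bigoplus_{i\in I}y^i$ of nonzero generalized parabolic bundles.

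\begin{proposition}\label{Match}
The collections $(\rk y^i,\chi(y^i))_{i\in I}$ given by decomposed points are exactly the collections $(\br^i,(a+\kappa)\cdot\br^i)_{i\in I}$ given by splittings.
\end{proposition}

\begin{proof}
In both directions we will keep the ranks, the degrees and the weights at the $p_j$, and arrange that $\ell\dim W^i_q=|\mu^i_{q^+}|+|\mu^i_{q^-}|$. The formula for $\chi(y^i)$ then follows from \eqref{RR}.

\emph{From a decomposed point to a splitting.}
Take $f\in A_m$, $m>0$, with $f(y)\ne0$, and lift it to $\widehat\Y$ by Proposition \ref{Extend}. Let $\mathcal B$ be the stack of tuples $(E^i)$ with the ranks and degrees of the $y^i$, with flags at the $p_j$ and a trivialization of $\bigotimes_i\det E^i$. Over $\mathcal B$, form the bundle with fiber
\[\prod_{q,i}\op{Gr}(\dim W_q^i,E^i_{q^+}\oplus E^i_{q^-}).\]
It maps to $\widehat\Y$ by taking direct sums, with the flags merged as in $y$. By Lemma \ref{Grass} with $M=m\ell$, the pullback of $f$ is a sum of components indexed by collections of partitions $(m\mu^i_{q^\pm})$. Choose a component which is nonzero at $y$.

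If $W_q$ is a graph, then so is each $W^i_q$, and Lemma \ref{Grass}(1) gives (S2)(a). Otherwise Lemma \ref{Grass}(3) shows that $\ell$ occurs in both $\mu_{q^+}$ and $\mu_{q^-}$. These unions satisfy the numerical conditions of the lemma with $w=r$, so $\mu_{q^-}=\ell-\mu_{q^+}$. Thus (S2)(b) holds.

Now add flags at the $q^\pm$ to the objects of $\mathcal B$. By Borel--Weil, our component is a nonzero section of the line bundle with level $m\ell$ and weights $m\vec\lambda$, $m\mu$. Take a tuple $(E^i)$ at which it does not vanish, and put $E_v=\bigoplus_iE^i|_{C_v}$. Given a subbundle $G\subset E^i|_{C_v}$, degenerate $E_v$ to $G\oplus E_v/G$ with weights $r-\rk G$ and $-\rk G$. This family stays in our stack, and the section vanishes at the limit to order
\[m\,(\rk G\cdot\op{pdeg}E_v-r\op{pdeg}G).\]
As this is nonnegative, the slope of $G$ is at most that of $E_v$. So the nonzero $E^i|_{C_v}$ are semistable, with the same slope as $E_v$. Their types form a splitting.

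\emph{From a splitting to a decomposed point.}
Choose semistable bundles $E^i_v$ of types $\tau^i_v$. After a twist by a line bundle of degree zero, each $E_v=\bigoplus_iE^i_v$ is a semistable parabolic $\op{SL}_r$-bundle. Apply Proposition \ref{Theta}(1) to the smooth curves $C_v$. For suitable $m$, this gives a section of the line bundle with level $m\ell$ and weights $m\vec\lambda$, $m\mu$ which is nonzero at $E=(E_v)$. By Borel--Weil it is a section $f$ of $\LL^m$ on $\widehat\Y$, lying in the summand indexed by $(m\mu_{q^\pm})$.

Choose bases of the $E^i_{q^\pm}$ adapted to the flags, so that each basis vector has a weight. We define $W^i_q$ as follows.
\begin{itemize}
\item In case (a), pair each basis vector $\epsilon$ of weight $\mu$ in $E^i_{q^+}$ with a basis vector $\epsilon'$ of weight $\ell-\mu$ in $E^i_{q^-}$, and take the span of the $\epsilon+\epsilon'$. Rescale one basis vector so that the two volume forms agree on $W_q=\bigoplus_iW^i_q$.
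\item In case (b), use the vectors $\epsilon+\epsilon'$ for $0<\mu<\ell$, together with the basis vectors of weight $\ell$ on both sides. Both volume forms vanish on $W_q$.
\end{itemize}
In both cases $\dim W_q=r$, so we have a point of $\Y$ with a direct sum decomposition.

Each coordinate $\pi_c$ of Lemma \ref{Grass}(2) uses exactly one term of each spanning vector of $W_q$. So the corresponding product $\Pi_q$ is nonzero at $W_q$. Expand the restriction of $f$ to the fiber over $E$ in weight vectors for the diagonal torus of $\prod_{q,\pm}\op{SL}(E_{q^\pm})$. The weight space of $\prod_q\Pi_q$ in our summand is a line. The coefficient of $\prod_q\Pi_q$ is the value of the original section at the given flags, which is nonzero. Therefore $f$ is nonzero at some torus translate of $(W_q)$. Such a translate still lies in $\Y$ and still decomposes, so it is the required point.
\end{proof}

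\begin{proof}[Proof of Theorem \ref{MainFormula}]
The first assertion follows from Proposition \ref{Match}, since $A\neq\CC$ exactly when $\Y^{ss}$ is nonempty.

For a decomposed point $y$, the group
\[T_y=\Big\{t\in(\CC^*)^I:\prod_it_i^{r^i_v}=1\text{ for all }v\Big\}\]
acts on $y$. It acts on $\LL_y$ by the character $\prod_it_i^{-\chi(y^i)}$. The character group of $T_y$ is \eqref{group}. Since $\kappa$ is integral, the order of this character is the denominator $N$ of a corresponding splitting.

If $f\in A_m$ and $f(y)\ne0$, then $T_y$ acts trivially on $\LL_y^m$, so $N$ divides $m$. Hence every denominator divides $\iota_x(\V)$. Conversely, given $\xi$, take $y$ and $\gamma$ from Proposition \ref{Aut}, and decompose $y$ by the eigenvalues of $\gamma$. Then $\gamma\in T_y$, so $d(\xi)$ divides a denominator.
\end{proof}

\section{Failure of geometric interpretations at reducible curves}\label{Fail}

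We now prove Theorem \ref{MainI}(2) and its sharpness. Two lemmas reduce the former to writing down splittings on curves with two smooth components.

\begin{lemma}\label{Open}
Suppose that $\V\ne0$ has a geometric interpretation at $x$, and that $x$ lies in the closure of the stratum of curves with the same dual graph as $x'$. Then $\V$ has a geometric interpretation at $x'$.
\end{lemma}

\begin{proof}
For large $m$, neither $A_m$ nor $A_{m+1}$ has a base point on $\op{Proj}A$. Equivalently, $A_m\otimes A_{j-m}\to A_j$ and $A_{m+1}\otimes A_{j-m-1}\to A_j$ are onto for all large $j$. These are countably many open conditions on $x$. So they hold at a very general point of the stratum of $x'$, and the index is $1$ there. By Theorem \ref{MainFormula}, the index is constant on the stratum.
\end{proof}

\begin{lemma}\label{Nonzero}
If $\V$ has a splitting at some point and $r$ divides $|\vec\lambda|$, then $\V\ne0$.
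\end{lemma}

\begin{proof}
For a weight $\lambda$, viewed as a traceless diagonal matrix, put $t(\lambda)=\mathbf e(\lambda/\ell)\in\op{SU}(r)$. In genus zero, when $r$ divides $|\vec\lambda|$, Belkale's saturation theorem \cite{Be2} says that the following are equivalent: $\V\ne0$; some $\V[m]$ with $m>0$ is nonzero; suitable conjugates of the $t(\lambda_j)$ have product $1$. With Theorem \ref{MainFormula}, this settles the case $g=0$.

For $g\ge1$, let $w$ be an $r$-cycle in the Weyl group. Then $w-1$ maps the weight lattice onto the root lattice, so $\sum\lambda_j=w\mu-\mu$ for some weight $\mu$. Thus $\prod_j t(\lambda_j)\cdot t(\mu)\,t(w\mu)^{-1}=1$. Both $t(\mu)$ and $t(w\mu)$ are conjugate to $t(\mu')$ for a dominant weight $\mu'$ of level at most $\ell$. So the genus zero block with weights $\vec\lambda,\mu',\mu'^*$ is nonzero, and $\V\ne0$ by Theorem \ref{Known}(2).
\end{proof}

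\subsection{Proof of Theorem \ref{MainI}(2)}
A reducible stable curve is the union of two connected subcurves meeting in $k\ge1$ points. By Lemma \ref{Open} we may smooth all other nodes. So assume that $C=C_1\cup C_2$ has two smooth components.

We give splittings with $I=\{1,2\}$ in which all nodes satisfy (S2)(b), and
\[r^1_1\ne r^1_2,\qquad a_1\notin\ZZ,\qquad a_1+a_2\in\ZZ.\]
Then $\br^1$ and $\br^2$ span $\QQ^2$, so the denominator exceeds $1$. Also $\V\neq0$, by \eqref{sums} and Lemma \ref{Nonzero}. Theorem \ref{MainII} then finishes the proof.

In each case we list admissible types of slope $a_v$ on $C_v$, called pieces, and say which add up to $\tau^1$. The others add up to $\tau^2$. A line is a piece of rank one. Degrees and weights not mentioned are zero.

\subsubsection*{Case 1: $k=1$}
Take $\ell=3$. On each component take a piece of rank $3$ with weights $(3,\frac32,0)$ at the node, and $r-3$ lines with weight $\frac32$ there. On a component of positive genus these are admissible, of slope $\frac32$.

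A component of genus zero has at least two marked points. At two of them, give the rank $3$ piece the weights $(2,1,0)$ and each line the weight $1$. The slope is now $\frac72$. To solve \eqref{unitary}, take rotations $P,Q$ of order $3$ in the tetrahedral group with $PQ$ of order $2$. Then use the matrices $\mathbf e(\frac13)P$, $\mathbf e(\frac13)Q$ and $-(PQ)^{-1}$.

Let $\tau^1$ consist of the rank $3$ piece on $C_1$ and one line on $C_2$. This case needs only $r\ge4$.

\subsubsection*{Case 2: $k\ge3$}
Take $\ell=1$ and $\vec\lambda=0$. Form an $r\times k$ matrix whose first four rows begin with
\[(\tfrac12,1,0),\quad(0,\tfrac12,1),\quad(1,0,\tfrac12),\quad(\tfrac12,\tfrac12,\tfrac12),\]
and whose other rows begin with $(\frac12,1,0)$. If $k\ge4$, change the beginning of the last row to $(\frac12,0,0)$. Then fill each remaining column with zeros and ones, both occurring, so that these columns contain in total a number of ones congruent to $1$ modulo $r$.

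The sum of all entries is $ra_1$ with $a_1\in\frac12+\ZZ$, and every row sum lies in $\frac12+\ZZ$. For each row, take a line on $C_1$ with these weights at the nodes, and with the degree $d$ which makes its slope $a_1$. Take also a line on $C_2$ of degree $-d$, whose weights are $1$ minus the entries of the row. The degrees add up to zero, and $a_2=k-a_1$. Let $\tau^1$ consist of the first three lines on $C_1$ and the fourth line on $C_2$.

\smallskip
In the remaining cases $k=2$. We write $[\alpha,\beta;\lambda]$ for the line of degree zero with weights $\alpha,\beta$ at the two nodes and weight $\lambda$ at a chosen marked point.

\subsubsection*{Case 3: both components are marked}
Take $\ell=2$. On each component take the lines
\[[\tfrac12,2;0],\quad[\tfrac32,0;1],\quad[2,\tfrac12;0],\quad[0,\tfrac32;1],\]
and a piece of rank $2$ with weights $(\frac32,\frac12)$ at both nodes and $(1,0)$ at the marked point. The latter is admissible: in \eqref{unitary} use the unit quaternions $\mathbf i,\mathbf j\in\op{SU}(2)$ and the matrix $\sqrt{-1}\,(\mathbf{ij})^{-1}$. Add $r-6$ lines $[\frac54,\frac54;0]$ on $C_1$ and $r-6$ lines $[\frac34,\frac34;1]$ on $C_2$. Then $a_1=a_2=\frac52$. Let $\tau^1$ consist of the four displayed lines on $C_1$ and the rank $2$ piece on $C_2$.

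\subsubsection*{Case 4: only $C_2$ is marked}
Take $\ell=3$. By stability $C_1$ has positive genus. On it take:
\begin{itemize}
\item a piece of rank $2$ and degree $-1$, with weights $(3,0)$ at both nodes;
\item a piece of rank $4$ and degree $1$, with weights $(\frac12,\frac12,\frac12,\frac12)$ at the first node and $(\frac12,\frac12,0,0)$ at the second; and
\item $r-6$ lines with weight $\frac34$ at both nodes.
\end{itemize}
On $C_2$ take three lines $[\frac52,3;0]$, the lines $[\frac52,0;3]$, $[3,\frac52;0]$ and $[0,\frac52;3]$, and $r-6$ lines $[\frac94,\frac94;1]$. Then $a_1=\frac32$ and $a_2=\frac{11}2$. Let $\tau^1$ be the rank $2$ piece alone.

\subsubsection*{Case 5: no marked points}
Both components have positive genus. Take $\ell=1$ and one piece of rank $r$ on each component. The weights at both nodes are $(1,0,\dots,0)$ on $C_1$ and $(1,\dots,1,0)$ on $C_2$. Then $a_1=\frac2r$ and $a_2=2-\frac2r$. Let $\tau^1$ be the piece on $C_1$. \qed

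\subsection{Sharpness}

\begin{proposition}\label{Sharp}
Let $x\in\Mb_{1,2}$ consist of two rational curves meeting in two points, with one marked point on each. If $r\le5$, then every nonzero $\V(\sL_r,\vec\lambda,\ell)$ has a geometric interpretation at $x$.
\end{proposition}

\begin{proof}
Suppose a splitting has denominator greater than $1$. Since $a_1+a_2\in\ZZ$, neither $a_1$ nor $a_2$ is an integer. Some $r^i_1-r^i_2$ is nonzero, as otherwise $b=(a_1+a_2,0)$ would serve with $N=1$. By \eqref{sums} each $(r^i_1-r^i_2)a_1$ is an integer, so no difference is $\pm1$. The differences add up to zero. Hence there are $i\ne i'$ with $r^i_1\ge r^i_2+2$ and $r^{i'}_2\ge r^{i'}_1+2$.

Consider the three matrices in \eqref{unitary} for $\tau^i_1$. By (S2), each of the two at the nodes has at most $r^i_2$ eigenvalues different from $1$. If $r^i_1>2r^i_2$, they have a common fixed vector. Then $\mathbf e(a_1/\ell)$ is an eigenvalue of the matrix at the marked point, so $a_1\in\ZZ$, which is false.

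Therefore $r^i_2+2\le r^i_1\le2r^i_2$, which gives $r^i_2\ge2$ and $r^i_1\ge4$. By symmetry $r^{i'}_1\ge2$. So $r\ge r^i_1+r^{i'}_1\ge6$.
\end{proof}

\section{The criterion for $\sL_2$}\label{Two}

\begin{proof}[Proof of Theorem \ref{MainIII}]
We write the weight $\lambda_j$ as $(\lambda_j,0)$. By \eqref{unitary}, a type of rank $2$ and degree $0$ is admissible exactly when the punctured curve carries an $\op{SU}(2)$-local system whose local eigenvalues are $\mathbf e(\pm(\mu_1-\mu_2)/2\ell)$. The weights $(\ell,0)$ give the monodromy $-1$.

Let $Y$ be a connected subcurve meeting the rest of $C$ in $k$ points. Consider the following condition:
\begin{itemize}
\item[$(*)$] The components of the normalization of $Y$ carry admissible types of rank $2$ and degree $0$, with weights $\lambda_j$ at the $p_j$, weights $(\ell,0)$ at the $k$ points, and $\mu_{q^-}=\ell-\mu_{q^+}$ at the nodes of $Y$.
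\end{itemize}
Glue or cut local systems along the vanishing cycles of a smoothing of $Y$. This shows that $(*)$ holds exactly when the smoothing carries a local system with the prescribed monodromy at the $p_j$ and $-1$ at the $k$ points. (Real weights at the nodes can be replaced by rational ones, since admissibility is given by rational linear inequalities.) So $(*)$ is automatic in positive genus, and in genus zero it is the matrix condition in (2).

For a subcurve $Z$, let $\partial Z$ be the set of nodes joining it to the rest of $C$, and put
\[\epsilon(Z)=\ell\cdot\#\partial Z+\sum_{p_j\in Z}\lambda_j\pmod 2.\]
In any splitting, $\epsilon(Z)$ is the parity of the sum of $2a_v$ over the components of $Z$. The function $\epsilon$ is additive under symmetric difference, and $\epsilon(C)=0$ because $\V\ne0$.

Suppose $Y$ and $Y'$ satisfy (1) and (2). The types in $(*)$ form a splitting with two summands, one on $Y$ and one on $Y'$. Its denominator is $2$, by (1).

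Conversely, take any splitting. Each relation in \eqref{group} is the sum of two basis vectors, possibly equal. So $S$ is the set of edges of a graph with vertex set $I$. A connected component of this graph contributes $\ZZ$ to \eqref{group} if it is bipartite. Otherwise it contributes $\ZZ/2$, detected by the sum of the coordinates. Thus the denominator is $1$ or $2$, which proves the assertion about $\V[2]$.

If the denominator is $2$, then the edges of some connected component form a subcurve $Z$ with $\epsilon(Z)=1$. No summand has positive rank on both sides of a node in $\partial Z$. Such a node therefore satisfies (S2)(b), and has weights $(\ell,0)$. Like any cut in a connected graph, $\partial Z$ is a disjoint union of cuts $\partial Y$ for which $Y$ and its complementary subcurve $Y'$ are connected. By additivity, one of these has $\epsilon(Y)=1$. The sums $\bigoplus_i\tau^i_v$ show that $Y$ and $Y'$ satisfy $(*)$.
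\end{proof}

\section{Examples}\label{Examples}

\begin{example}
Consider $\V(\sL_2,\{\omega_1^6\},2)$ on $\Mb_{0,6}$, at a curve with three marked points on each side of a node. Condition (1) of Theorem \ref{MainIII} holds, and the quaternion identity $\mathbf{ijk}=-1$ gives (2). So there is no geometric interpretation. On $\Mb_{0,4}$, Case 1 of Section \ref{Fail} shows that for $r\ge4$ the bundle $\V(\sL_r,\{(\omega_1+\omega_{r-1})^4\},3)$ has none at any of the three boundary points.
\end{example}

\begin{example}\label{Three}
Let $C$ consist of two elliptic curves meeting in three points. This curve of genus $4$ has no separating node. By Theorem \ref{MainIII}, $\V(\sL_2,\ell)$ has a geometric interpretation at $C$ exactly when $\ell$ is even.
\end{example}

\begin{example}
Let $n=0$, and let $C$ consist of two smooth curves meeting in one point. We claim that the index of $\V(\sL_r,1)$ at $C$ is $\op{lcm}(1,\dots,r)$.

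As in the proof of Proposition \ref{Sharp}, a denominator greater than $1$ is the denominator of $a_1$. It divides some nonzero $r^i_1-r^i_2$, so it is at most $r$. Conversely, let $2\le s\le r$. On $C_1$ take a piece of rank $s$ with weights $(1,0,\dots,0)$, and $r-s$ lines of weight $\frac1s$. On $C_2$ take one piece of rank $r$ with the complementary weights. All degrees are zero. With $\tau^1$ the piece of rank $s$, this splitting has denominator $s$.

For $r=g=2$ this recovers the example of \cite{BGK}.
\end{example}

\end{document}
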